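\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Standing Assumption}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bG}{\bar{G}}
\newcommand{\bX}{\bar{X}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title{Lifting elementary splittings through Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a relatively hyperbolic group $G$ does not split over a finite or
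parabolic subgroup, then every elementary splitting of a long Dehn filling of
$G$ is the quotient of an elementary splitting of $G$. For splittings relative
to the peripheral subgroups it is enough that the Bowditch boundary be
connected. Nothing is assumed about the peripheral subgroups or their
quotients. In particular, having no elementary splitting persists under all
long fillings, which answers questions of Groves and Manning.
\end{abstract}
\maketitle

\section{Introduction}

The group-theoretic Dehn filling theorem of Osin \cite{Osi07} and of Groves
and Manning \cite{GM08} says that relative hyperbolicity survives when deep
normal subgroups of the peripheral subgroups are killed. It does not say how
the quotient splits. Groves and Manning \cite[Theorem 1.6]{GM18} showed that
the absence of elementary splittings also survives, under three conditions:
small subgroups of $G$ are finitely generated; the peripheral subgroups have
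slender images (the filling is \emph{co-slender}); and the multi-ended ones
have finite images (the filling is \emph{$\mathcal M$--finite}). They asked
whether the conditions on the filling are needed
\cite[Questions 3 and 4]{GM18}. Dasgupta \cite{Das} dispensed with the first
two conditions for splittings in which all peripheral subgroups are elliptic.
We remove all three, with or without ellipticity.

\begin{theorem}\label{t:persist}
Let $(G,\cP)$ be relatively hyperbolic.
\begin{enumerate}
\item If $G$ has no elementary splitting, then no sufficiently long filling
has one.
\item If $G$ does not split over a finite or parabolic subgroup, then no
sufficiently long filling does.
\end{enumerate}
Both statements also hold for splittings relative to any fixed subcollection
$\cH\subseteq\cP$ and its image.
\end{theorem}

Throughout, $G$ is finitely generated and $\cP$ is a finite collection of
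proper subgroups. A subgroup is \emph{parabolic} if it is conjugate into a
member of $\cP$, and \emph{elementary} if it is parabolic or virtually cyclic.
A \emph{splitting} is a minimal action without inversions on a simplicial tree
which is not a point. It is \emph{elementary} if its edge stabilizers are, and
\emph{relative to $\cH$} if each member of $\cH$ fixes a vertex. Fillings are
recalled in Subsection \ref{ss:fill}.

The next result answers \cite[Question 1]{GM18}. For $\mathcal M$--finite
fillings it is in \cite[Theorem 1.9]{GM18} when the peripheral subgroups are
virtually polycyclic, and in \cite{Das} in general. We write
$\bar\cP^\infty$ for the infinite members of $\bar\cP$.

\begin{theorem}\label{t:boundary}
Let $(G,\cP)$ be relatively hyperbolic. If $\partial(G,\cP)$ is connected and
has no cut point, then the same is true of $\partial(\bG,\bar\cP^\infty)$ for
all sufficiently long fillings $(\bG,\bar\cP)$.
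\end{theorem}

\subsection{Main results}

Both theorems follow from a description of the elementary splittings of a
filling which applies also when $G$ has many elementary splittings of its own.

\begin{definition}
Let $\bG=G/N$. A splitting $\tilde T$ of $G$ is a \emph{lift} of a splitting
$T$ of $\bG$ if $\tilde T/N$ is $\bG$--equivariantly isomorphic to $T$.
\end{definition}

Each edge stabilizer of a lift maps onto an edge stabilizer of $T$.

\begin{theorem}\label{t:main}
Let $(G,\cP)$ be relatively hyperbolic and let $\cH\subseteq\cP$. Suppose that
$G$ has no splitting relative to $\cH$ over a finite group or over a subgroup
of a member of $\cP\smallsetminus\cH$. Then for all sufficiently long fillings
$\bG$, every elementary splitting of $\bG$ relative to $\bar\cH$ lifts to an
elementary splitting of $G$ relative to $\cH$.

Each edge stabilizer of the lift is either conjugate into a member of $\cH$,
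or is two-ended and maps isomorphically onto a non-parabolic subgroup of
$\bG$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:persist} from Theorem \ref{t:main}]
In both parts the hypothesis of Theorem \ref{t:main} holds (with
$\cH=\emptyset$ for the absolute statements), and (1) is immediate. If a
splitting of $\bG$ has finite or parabolic edge stabilizers, then its lift has
parabolic edge stabilizers. This gives (2).
\end{proof}

\begin{remark}
Suppose $G$ is one-ended with no proper peripheral splitting, and let $\cH$
consist of the multi-ended members of $\cP$. By \cite[Lemma 3.1 and
Proposition 2.25]{GM18}, $G$ has no splitting over a parabolic subgroup
relative to $\cH$. In an $\mathcal M$--finite filling the members of $\bar\cH$
are finite, hence always elliptic. So Theorem \ref{t:persist}(2) contains
\cite[Theorem 1.8]{GM18}, without the assumptions on slenderness and small
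subgroups.
\end{remark}

When $\cH=\cP$, the hypothesis of Theorem \ref{t:main} says only that $G$ is
one-ended relative to $\cP$. Even this can be dropped in the following
consequence, which applies for instance to the rigid vertex groups of a JSJ
decomposition.

\begin{theorem}\label{t:rigid}
Let $(G,\cP)$ be relatively hyperbolic. For all sufficiently long fillings,
every subgroup of $G$ which is elliptic in all elementary splittings of $G$
relative to $\cP$ has image elliptic in all elementary splittings of $\bG$
relative to $\bar\cP$.
\end{theorem}

Groves and Manning also ask for effective versions of their results
\cite[Question 2]{GM18}. Proposition \ref{p:effective} gives a partial answer.
It provides an algorithm, but not an explicit bound.

\subsection{Two examples}

Neither half of the hypothesis of Theorem \ref{t:main} can be omitted.

\begin{example}[Splittings over finite groups]
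Let $G$ be free on $x,y,z$, let $\cH=\cP=\{\langle x\rangle\}$, and kill
$x^{2n}$. Put $J=\langle x,y\mid x^{2n}\rangle$. The subgroup
$D=\langle x^n,yx^ny^{-1}\rangle$ of $J$ is infinite dihedral, and
$\bG=J*_D(D*\langle z\rangle)$ is an elementary splitting relative to
$\bar\cP$. It has no elementary lift, because elementary subgroups of $G$ are
cyclic and cannot map onto $D$.
\end{example}

\begin{example}[Splittings over parabolic groups]
Let
\[ G=\langle x_1,y_1,x_2,y_2,x_3,y_3\mid [x_1,y_1]=[x_2,y_2]=[x_3,y_3]\rangle,\]
let $P=\langle x_1,y_1,x_2,y_2\rangle$, a closed surface group, and let
$\cH=\emptyset$. Then $G$ is one-ended, and it is hyperbolic relative to $P$
by \cite{Dah}. With $w=[x_1,y_1]$, retract $P$ onto $\langle x_1,y_1\rangle$
by $x_2\mapsto w^nx_1w^{-n}$ and $y_2\mapsto w^ny_1w^{-n}$. Each nontrivial
element of $P$ survives for all large $n$ \cite{Bau}, so the kernels give
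arbitrarily long fillings. The filled group is the fundamental group of a
closed surface of genus two.

Let $T$ be dual to a simple closed curve crossing the curve $w$ essentially.
Then $\bar P$ is not elliptic in $T$, and the edge stabilizers are not
parabolic. In an elementary lift, the one-ended group $P$ would not be
elliptic, so it would meet some edge stabilizer in an infinite group. By
almost malnormality that stabilizer would lie in $P$, and its image would be
parabolic. So $T$ has no elementary lift.
\end{example}

\subsection{Outline}

The proofs in \cite{GM18,Das} rescale Bass--Serre trees and study a limiting
$\mathbb R$--tree. Here we pull half-trees back to subsets of $G$, called
walls, and take limits of those without rescaling.

Section \ref{s:prelim} collects the results we quote. The deepest is the cut
point theorem of Dasgupta and Hruska. In Section \ref{s:walls} we show that
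the frontier of a wall cannot be confined to a horoball, except along a member
of $\cH$. In Section \ref{s:shape} we deduce that the wall of an elementary
splitting of a long filling is uniformly close to a line or to a coset of a
member of $\bar\cH$. In Section \ref{s:lift} we lift these walls and prove
Theorem \ref{t:main}. Section \ref{s:cons} contains the remaining
consequences.

Passing between splittings and nested sets is Dunwoody's method \cite{DD}. The
grouping of walls in Lemma \ref{l:parabolic} is modeled on constructions of
Bowditch \cite{Bow01} and of Guirardel and Levitt \cite{GL11}. Lemma
\ref{l:escape} is a local certificate in the spirit of the condition
$\ddagger$ of Bestvina and Mess \cite{BM}, as used in \cite{DGr}.

\section{Preliminaries}\label{s:prelim}

\subsection{The cusped space}

Fix a finite symmetric generating set $S$ of $G$ such that $S\cap P$ generates
$P$ for each $P\in\cP$. Let $\Gamma$ be the Cayley graph, and let
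$X\supseteq\Gamma$ be the cusped space of \cite{GM08}, in which a
combinatorial horoball is attached to each \emph{peripheral coset} $gP$. It is
a locally finite hyperbolic graph, and $\partial X=\partial(G,\cP)$. Unless
word length is mentioned, distances are measured in the metric $d$ of the
cusped space. We write $|x|=d(1,x)$, $\cN_t$ for closed $t$--neighborhoods,
and
\[ B_t=\{g\in G: |g|\le t\}.\]
The sets $B_t$ are finite. We use $\delta$--hyperbolicity in the form
$(x\cdot y)_o\ge\min\{(x\cdot z)_o,(y\cdot z)_o\}-\delta$.

The following standard facts hold in any $\delta$--hyperbolic cusped space,
with $\kappa$ depending only on $\delta$, and $\kappa_q$ only on $\delta$ and
$q$. See \cite[Section 3]{GM08} and \cite[Chapitre 10]{CDP}.
\begin{itemize}
\item[(H1)] Horoballs are $\kappa$--quasiconvex. Two points $u,u'$ of a
peripheral coset are joined in its horoball by a path of length at most
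$d(u,u')+\kappa$. Every geodesic joining them passes within $\kappa$ of a
point of depth at least $\frac12d(u,u')-\kappa$ in that horoball.
\item[(H2)] If $y,y'$ are closest points to $w,w'$ in a $q$--quasiconvex set,
then $d(y,y')\le\kappa_q$ or $d(w,w')\ge d(w,y)-\kappa_q$.
\end{itemize}
When the members of $\cP$ are infinite, each point of $\partial X$ is conical
or bounded parabolic, and not both \cite{Bow12,Tuk}. An infinite subset of $G$
at bounded distance from a peripheral coset accumulates only at the parabolic
point of that coset. Hence bounded neighborhoods of distinct peripheral cosets
share only finitely many elements of $G$.

\subsection{Dehn filling}\label{ss:fill}

A \emph{filling} is a quotient $\pi\colon G\to\bG=G/N$, where $N$ is normally
generated by subgroups $K_P\unlhd P$ for $P\in\cP$. Bars denote images. A
property holds for \emph{all sufficiently long} fillings if it holds whenever
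the $K_P$ avoid a certain finite subset of $G\smallsetminus\{1\}$. The cusped
space $\bX$ of $(\bG,\bar\cP)$ is built from the image of $S$. Up to loops and
doubled edges it is $X/N$, so paths in $\bX$ lift to $X$.

\begin{theorem}\label{t:fill}
There are $\delta$ and $C$ such that, for every $\rho$, all sufficiently long
fillings satisfy the following.
\begin{itemize}
\item[(D1)] Each $P/K_P$ embeds in $\bG$, the pair $(\bG,\bar\cP)$ is
relatively hyperbolic, and $X$ and $\bX$ are $\delta$--hyperbolic.
\item[(D2)] The map $X\to\bX$ takes the ball of radius $\rho$ about any
$g\in G$ isometrically onto the ball of radius $\rho$ about $\bar g$.
\item[(D3)] If $E\le\bG$ is elementary and $Z$ is a peripheral coset of $\bG$
with $\#(E\cap\Stab Z)>C$, then $E\le\Stab Z$, and $Z$ is the only such coset.
\end{itemize}
\end{theorem}

\begin{proof}
For (D1) and (D2) see \cite[Theorems 2.17 and 2.19]{GM18}, applied to a ball
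of radius $3\rho$. By \cite[Proposition 3.4, Corollary 4.5, Lemma 4.7]{GM18},
one constant $C$ bounds, in all long fillings, the orders of the following:
intersections of stabilizers of distinct peripheral cosets, finite
non-parabolic subgroups, and finite subgroups of two-ended non-parabolic
subgroups. A two-ended non-parabolic subgroup meets each parabolic subgroup in
a finite group. So the group $E$ in (D3) is parabolic, and the first bound
gives the conclusion.
\end{proof}

We fix $\delta$ and $C$, and call a filling satisfying (D1)--(D3)
\emph{$\rho$--long}.

\subsection{Splittings and boundaries}

\begin{theorem}\label{t:cut}
Let $(G,\cQ)$ be relatively hyperbolic, with all members of $\cQ$ infinite.
\begin{enumerate}
\item \cite[Proposition 10.1]{Bow12} The space $\partial(G,\cQ)$ is connected
if and only if $G$ does not split over a finite group relative to $\cQ$.
\item \cite[Theorem 1.1]{DH} If $\partial(G,\cQ)$ is connected, then every cut
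point is parabolic, and there is a cut point if and only if $G$ splits over a
parabolic subgroup relative to $\cQ$.
\end{enumerate}
\end{theorem}

For $\cQ=\emptyset$, part (2) is due to Bowditch and Swarup \cite{Bow99,Swa}.

\begin{theorem}[{\cite[Theorem 1.1, Lemma 2.3]{MOY}; see also \cite{Yang}}]
\label{t:blowup}
Let $G$ be not virtually cyclic, and hyperbolic relative to each of two
collections $\cP,\cQ$ of infinite subgroups. Suppose each member of $\cQ$ is
conjugate into a member of $\cP$. Then the identity of $G$ extends to a
continuous equivariant map $G\cup\partial(G,\cQ)\to G\cup\partial(G,\cP)$.
Each conical point has exactly one preimage, and that preimage is conical.
\end{theorem}

\begin{theorem}[{Linnell \cite{Lin}; see \cite[Section 3.3]{GL17}}]
\label{t:linnell}
For any $k$, a finitely generated group is the fundamental group of a finite
graph of groups whose edge groups have order at most $k$, and whose vertex
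groups are finitely generated and do not split over groups of order at most
$k$.
\end{theorem}

A set $D$ of vertices of a graph has two \emph{sides}, $D$ and its complement
$D^*$. It \emph{cuts} an edge whose endpoints are on different sides. Two sets
are \emph{nested} if a side of one is disjoint from a side of the other.

\begin{lemma}[Dunwoody]\label{l:dunwoody}
Let a group $J$ act on a connected graph with a vertex $v_0$. Let $D$ be a set
of vertices whose translates are pairwise nested, and such that each edge is
cut by only finitely many translates. Suppose neither $\{g:gv_0\in D\}$ nor
$\{g:gv_0\in D^*\}$ is a finite union of cosets $\Stab(D)g$. Then $J$ splits
over $\Stab(D)$, relative to the vertex stabilizers of the graph.
\end{lemma}

\begin{proof}
By \cite[Section II.1]{DD}, after subdividing to remove any inversions, there
are a $J$--tree with one orbit of edges, an edge $e$ with stabilizer
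$\Stab(D)$, and an equivariant map $f$ from the vertices of the graph to the
tree, under which the half-trees of $e$ pull back to $D$ and $D^*$. Suppose
$J$ fixes a vertex $o$. Then $gf(v_0)$ is in the half-tree missing $o$ exactly
when $g^{-1}e\subseteq[o,f(v_0)]$. Such $g$ form finitely many cosets of
$\Stab(D)$, contrary to hypothesis.
\end{proof}

\section{Walls}\label{s:walls}

Finite members of $\cP$ may be deleted without affecting Theorem \ref{t:main}.
The theorem is vacuous for finite $G$, and a two-ended $G$ does not satisfy
its hypothesis. So we make the following assumption through Section
\ref{s:lift}.

\begin{assumption}\label{a:standing}
The members of $\cP$ are infinite, $G$ is not virtually cyclic, and $G$ has no
splitting relative to $\cH$ over a finite group or over a subgroup of a member
of $\cP\smallsetminus\cH$.
\end{assumption}

Choose $a,b\in G$ freely generating a subgroup whose nontrivial elements are
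loxodromic on $X$ (see \cite[Section 2]{DGu}). The \emph{rays at $g\in G$} are
the eight sets
\[ \{gh^n:n\ge0\},\qquad h^{\pm1}\in\{a,b,ab,ba\}.\]
No two of $a,b,ab,ba$ commute, so these rays converge to eight distinct points
of $\partial X$. None of these points is parabolic, so each ray eventually
leaves every bounded neighborhood of a peripheral coset.

Form $\hat\Gamma$ from $\Gamma$ by adding, for each coset $gH$ with
$H\in\cH$, a vertex $[gH]$ joined to every element of $gH$. Let $V$ be the
vertex set of $\hat\Gamma$. The \emph{frontier} $\Fr A\subseteq G$ of
$A\subseteq V$ is the set of endpoints of edges of $\Gamma$ cut by $A$.

\begin{definition}
A \emph{wall} is a set $A\subseteq V$ such that, for all $g\in G$ and
$H\in\cH$:
\begin{itemize}
\item[(W1)] $A$ and $gA$ are nested;
\item[(W2)] the side of $A$ containing $g$ contains at least two rays at $g$;
\item[(W3)] if $A$ cuts the edge from $g$ to $[gH]$, then $g\in\Fr A$.
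\end{itemize}
\end{definition}

Each condition is closed, so the walls form a compact $G$--invariant subset of
$\{0,1\}^V$. If $\Fr A\neq\emptyset$, then each side of $A$ contains two rays
with distinct limits.

\begin{proposition}\label{p:confined}
Let $A$ be a wall with nonempty frontier. Suppose the Busemann function of
some geodesic ray in $X$ is bounded above on $\Fr A$. Then $\Fr A$ is infinite
and lies in a bounded neighborhood of a coset $gH$ with $H\in\cH$.
\end{proposition}

The proof needs two lemmas, one for each type of boundary point.

\subsection{Parabolic points}

\begin{lemma}\label{l:parabolic}
If the frontier of a wall $A$ is infinite and lies in $\cN_t(P)$ for some
$P\in\cP$ and some $t$, then $P\in\cH$.
\end{lemma}

\begin{proof}
The translates of $A$ may cut an edge infinitely often, so we group them
before applying Lemma \ref{l:dunwoody}. Let $\Sigma$ be the set of unordered
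partitions $\{gA,gA^*\}$ of $V$. Give $\{gA,gA^*\}$ the \emph{label} $gP$.
This is well defined, since an infinite subset of $G$ is close to at most one
coset of $P$.

Distinct $U,U'\in\Sigma$ have exactly one pair of disjoint sides. Let
$U\langle U'\rangle$ be the side of $U$ in that pair. Say that $U$
\emph{separates} $U'$ from $U''$ if it differs from both and
$U\langle U'\rangle\neq U\langle U''\rangle$. Equivalently, suitable sides of
$U',U,U''$ form a strictly increasing chain.

Call two members of $\Sigma$ equivalent if they have the same label and no
member with another label separates them. This is transitive: if $U$ separates
$U'$ from $U''$, it separates any further member from one of these two. Call
the classes \emph{bundles}. If $U$ separates two members $U',U''$ of a bundle,
then $U$ is in that bundle. Indeed $U$ has their label, and anything
separating $U'$ from $U$ also separates $U'$ from $U''$. Thus for a bundle
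$\cY'$ and $U\notin\cY'$, the side $U\langle U'\rangle$ is the same for all
$U'\in\cY'$. We denote it by $U\langle\cY'\rangle$.

A \emph{region} of a bundle $\cY$ is a maximal subset of $V$ lying on one side
of each member of $\cY$. The group $G$ permutes the bundles and their regions.

\begin{claim}
Any two regions are nested.
\end{claim}

Regions of one bundle are equal or disjoint. For distinct bundles $\cY,\cY'$,
the sets
\[ M=\bigcup_{U\in\cY}U\langle\cY'\rangle,\qquad
   M'=\bigcup_{U'\in\cY'}U'\langle\cY\rangle \]
are disjoint. A region of $\cY$ is either contained in $M$ or equal to $M^*$,
so one of its sides lies in $M$. Likewise each region of $\cY'$ has a side in
$M'$. This proves the claim.

\begin{claim}
Each edge $\epsilon$ of $\hat\Gamma$ is cut by only finitely many regions.
\end{claim}

A region of $\cY$ cutting $\epsilon$ contains an endpoint of $\epsilon$, and
some member of $\cY$ cuts $\epsilon$. So it suffices to show that only
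finitely many bundles have a member cutting $\epsilon$. Let $u\in G$ be an
endpoint of $\epsilon$, and write $U^+$ for the side of $U$ containing $u$. If
$U$ cuts $\epsilon$ then $u\in\Fr U$, by (W3). So only finitely many labels
$Z_0,\dots,Z_m$ occur on such $U$.

Suppose that infinitely many bundles with label $Z_0$ have a member cutting
$\epsilon$. For $i\ge1$ let $\Omega_i$ be a neighborhood of $Z_i$ in the word
metric which contains $G\cap\cN_t(Z_i)$. It spans a connected subgraph of
$\Gamma$, and $\Omega_i\cap\cN_t(Z_0)$ is finite. A partition with label $Z_0$
can cut only edges of this subgraph with both ends in that finite set. Hence
there are only finitely many possibilities for $U^+\cap\Omega_i$ when $U$ has
label $Z_0$.

We can therefore find $U_1,U_2$ in distinct bundles with label $Z_0$, both
cutting $\epsilon$, such that $U_1^+\cap\Omega_i=U_2^+\cap\Omega_i$ for all
$i\geq1$. They are nested, so we may assume $U_1^+\subset U_2^+$. Some $U$
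with a different label separates them, and then
$U_1^+\subset U^+\subset U_2^+$. So $U$ cuts $\epsilon$, has some label $Z_i$
with $i\ge1$, and agrees with $U_1$ on $\Omega_i$. As
$\Fr U\subseteq\Omega_i$, it follows that $\Fr U\subseteq\Fr U_1$. This is
impossible for different labels, and the claim is proved.

\smallskip
Now let $\cY$ be the bundle of $\{A,A^*\}$, and take a ray $\{gh^n\}$ in $A$.
For large $n$, a shortest path in $\Gamma$ from $gh^n$ to $gh^{n+1}$ misses
$\cN_t(P)$, so no member of $\cY$ cuts it. A tail of the ray thus lies in one
region $D\subseteq A$ of $\cY$. The side $D^*\supseteq A^*$ also contains a
ray. So both sides of $D$ contain points of $G$ arbitrarily far from $P$.

The group $\Stab(D)$ preserves the nonempty set $\Fr D\subseteq\cN_t(P)$, so
it is finite or contained in $P$. Finitely many cosets $\Stab(D)g$ therefore
stay a bounded distance from $P$. By the claims and Lemma \ref{l:dunwoody},
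$G$ splits over $\Stab(D)$ relative to $\cH$. Assumption \ref{a:standing}
forces $P\in\cH$.
\end{proof}

\subsection{Conical points}

\begin{lemma}\label{l:conical}
No wall has an infinite frontier whose only accumulation point in $\partial X$
is conical.
\end{lemma}

\begin{proof}
Suppose $A$ is such a wall, with accumulation point $\xi$. Then $\Fr A$ has
finite intersection with every bounded neighborhood of a peripheral coset. The
point $\xi$ need not cut $\partial X$, because $A$ may divide a peripheral
coset into two infinite parts. We refine the peripheral structure to prevent
this.

Each $P\in\cP$ acts properly and cocompactly on the complement of its fixed
point in $\partial X$. Let $k$ bound the orders of point stabilizers in all
these actions. Decompose each $P\in\cP\smallsetminus\cH$ as in Theorem
\ref{t:linnell}, and let $\cQ$ consist of the infinite vertex groups together
with the members of $\cH$. Each such $P$ is hyperbolic relative to its
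infinite vertex groups, so $(G,\cQ)$ is relatively hyperbolic
\cite[Corollary 1.14]{DS}. Let $X'$ be its cusped space. Since
$\cH\subseteq\cQ$, Theorem \ref{t:cut}(1) shows that $\partial X'$ is
connected. By Theorem \ref{t:blowup}, $\xi$ has a single preimage
$\xi'\in\partial X'$. This point is conical, and it is the only accumulation
point of $\Fr A$ in $\partial X'$.

\begin{claim}\label{c:cosets}
Each coset $gQ$, $Q\in\cQ$, has finite intersection with some side of $A$.
\end{claim}

Translating $A$, we may assume $g=1$. If $Q\in\cH$, then by (W3) all but
finitely many elements of $Q$ are on the same side as $[Q]$. Otherwise $Q$ is
a vertex group of some $P$. The set $D=A\cap Q$ cuts only finitely many edges
of a Cayley graph of $Q$, since every such edge is boundedly close to $\Fr A$.
Its $Q$--translates are nested by (W1). Suppose $D$ and $Q\smallsetminus D$
are both infinite. Then $F=\Stab_Q(D)$ is finite, and $Q$ splits over $F$ by
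Lemma \ref{l:dunwoody}. For $h\in F$, both $A\cap hA$ and $A^*\cap hA^*$ are
nonempty. So one of $A,hA$ contains the other, and as $h$ has finite order
they are equal. Thus $F\le P$ preserves $\Fr A$ and fixes the non-parabolic
accumulation point of $\Fr A$ in $\partial X$. Hence $\#F\le k$, contradicting
the choice of $Q$. The claim follows.

\smallskip
Let $\Lambda,\Lambda^*\subseteq\partial X'$ be the sets of accumulation points
of $A\cap G$ and $A^*\cap G$. They are closed and cover $\partial X'$. Each
side of $A$ contains a ray whose limit in $\partial X$ is not $\xi$, so each
of $\Lambda,\Lambda^*$ contains a point other than $\xi'$.

Let $\eta\in\Lambda\cap\Lambda^*$. Join points of $A\cap G$ tending to $\eta$
to points of $A^*\cap G$ tending to $\eta$ by geodesics of $X'$. These
geodesics converge to $\eta$. On the $n$th one choose consecutive elements
$u_n,v_n$ of $G$ on opposite sides of $A$. After passing to a subsequence, one
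of the following holds.
\begin{enumerate}
\item The points $u_n,v_n$ are adjacent in the Cayley graph underlying $X'$.
Then $u_n$ is boundedly close to $\Fr A$, so $\eta=\xi'$.
\item They lie in a peripheral coset of $(G,\cQ)$ independent of $n$. Both
sequences leave every finite set, contradicting Claim \ref{c:cosets}.
\item They lie in a peripheral coset $Z_n$ of $(G,\cQ)$, and the $Z_n$ are
distinct. The horoballs over the $Z_n$ are uniformly quasiconvex and leave
every bounded set, so they converge to $\eta$. Each $Z_n$ meets both sides of
$A$, so it contains a point boundedly close to $\Fr A$. Again $\eta=\xi'$.
\end{enumerate}
So $\Lambda\cap\Lambda^*\subseteq\{\xi'\}$, and the conical point $\xi'$ is a
cut point of $\partial X'$. This contradicts Theorem \ref{t:cut}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:confined}]
If $\Fr A$ is finite, then $\Stab(A)$ is finite and each edge of $\hat\Gamma$
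is cut by finitely many translates of $A$. Both sides of $A$ contain rays, so
Lemma \ref{l:dunwoody} gives a splitting over a finite group relative to
$\cH$. Hence $\Fr A$ is infinite.

Busemann functions of asymptotic rays differ by a bounded amount, so we may
take the ray $\gamma$ to start at $1$. Let $\xi$ be its endpoint and
$\beta(x)=\lim_t\,(d(x,\gamma(t))-t)$. Since
$\lim_t(x\cdot\gamma(t))_1=\frac12(|x|-\beta(x))$, the set $\Fr A$ accumulates
only at $\xi$. By Lemma \ref{l:conical}, $\xi$ is the parabolic point of a
coset $gP$. The Busemann function of the vertical ray from $g$ is at least
$d(x,gP)$ at each $x\in G$. So $\Fr A$ lies in a bounded neighborhood of $gP$,
and Lemma \ref{l:parabolic} applied to $g^{-1}A$ shows that $P\in\cH$.
\end{proof}

\subsection{A local version}

\begin{lemma}\label{l:local}
There is an integer $r\ge1$ with the following property. If $A$ is a wall with
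$1\in\Fr A$ and $z$ is a vertex of $X$ with $|z|=r$, then either
\begin{enumerate}
\item some $x\in\Fr A\cap B_r$ has $d(x,z)>r+2\delta$; or
\item there are $g\in B_r$, $H\in\cH$ and an integer $t\le r$ with
\[ \#(\Fr A\cap B_r\cap gHB_t)>C\cdot\#B_t\cdot\#B_{t+1}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise choose a counterexample $(A_r,z_r)$ for each $r$. Along a
subsequence, $A_r$ converges to a wall $A$ with $1\in\Fr A$, and geodesics
$[1,z_r]$ converge to a ray $\gamma$. Let $x\in\Fr A$ and $n\ge|x|$. For large
$r$ in the subsequence, the failure of (1) gives
$(x\cdot z_r)_1\ge\frac12|x|-\delta$, while $(\gamma(n)\cdot z_r)_1=n$. So
$(x\cdot\gamma(n))_1\ge\frac12|x|-2\delta$, which says that
$d(x,\gamma(n))-n\le4\delta$. By Proposition \ref{p:confined}, $\Fr A$ is an
infinite subset of some $gHB_t$. Any finite part of it lies in
$\Fr A_r\cap B_r$ for large $r$, so (2) holds for these $r$. This is a
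contradiction.
\end{proof}

\section{Walls in fillings}\label{s:shape}

Fix $r$ as in Lemma \ref{l:local}. Let $\bG$ be a $\rho$--long filling with
$\rho\ge r$, and let $T$ be an elementary splitting of $\bG$ relative to
$\bar\cH$. The group $G$ acts on $T$ through $\pi$. No constant below depends
on $\rho$, the filling, or $T$.

The \emph{characteristic set} of an element is its axis or its fixed set in
$T$. If the characteristic sets of $a$ and $b$ are disjoint, then $ab$ and
$ba$ are hyperbolic and both axes contain the bridge between these sets
\cite[Section 1]{CM}. So in all cases we can choose a vertex $x_0$ lying in
the characteristic sets of two of $a,b,ab,ba$. For $H\in\cH$, let $x_H$ be the
point fixed by $H$ which is closest to $x_0$. Define an equivariant map
$f\colon V\to T$ by $f(g)=gx_0$ and $f([gH])=gx_H$.

For an oriented edge $e$ of $T$, let $A_e$ be the preimage under $f$ of the
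half-tree into which $e$ points. Then
\[ \Fr A_e=\{g\in G: g^{-1}e\subseteq[x_0,sx_0]\text{ for some }s\in S\}.\]
This set does not depend on the orientation, and it is the full preimage of a
set $W_e\subseteq\bG$. The set $W_e$ is a finite union of orbits of the
stabilizer $\bG_e$, and it is nonempty because $T$ is minimal.

\begin{lemma}
Each $A_e$ is a wall.
\end{lemma}

\begin{proof}
Half-trees are nested, which gives (W1). If $x_0$ is in the characteristic set
of $h$, then any half-tree containing $x_0$ contains $\{h^nx_0\}_{n\ge0}$ or
$\{h^{-n}x_0\}_{n\ge0}$. This gives (W2). If $x_H\ne x_0$, some $s\in S\cap H$
moves the last edge of $[x_0,x_H]$. Then $[x_0,x_H]\subseteq[x_0,sx_0]$, which
gives (W3).
\end{proof}

Call $e$ \emph{peripheral} if $\#(\bG_e\cap\Stab Z)>C$ for some coset $Z$ of a
member of $\bar\cH$. By (D3) this coset is unique and $\bG_e\le\Stab Z$. We
denote it by $Z_e$.

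\begin{lemma}\label{l:count}
Let $Z$ be a coset of $\bar H$, where $H\in\cH$. If
$\#(W_e\cap Z\pi(B_t))>C\cdot\#B_t\cdot\#B_{t+1}$, then $e$ is peripheral and
$Z_e=Z$.
\end{lemma}

\begin{proof}
We may assume $Z=\bar H$. Suppose $h\in\bar H$ and $h\pi(B_t)$ meets $W_e$.
Then $h^{-1}e$ lies in $[x_H,gx_0]$ for some $g\in B_{t+1}$. All edges in
$\bar He$ are at the same distance from $x_H$, so there are at most
$\#B_{t+1}$ possibilities for $h^{-1}e$. Hence there are at most
$\#B_{t+1}\cdot\#(\bG_e\cap\bar H)$ such $h$, and each accounts for at most
$\#B_t$ points.
\end{proof}

\begin{lemma}\label{l:escape}
Let $w\in W_e$, and let $y$ be a vertex of $\bX$ with $d(w,y)\ge r$. Then
either
\begin{enumerate}
\item some $w'\in W_e$ has $d(w,w')\le r$ and $d(w',y)\ge d(w,y)+1$; or
\item $e$ is peripheral and $d(w,Z_e)\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $w=1$. Let $\bar z$ be the point at distance $r$ from $1$ on
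a geodesic to $y$, and let $z\in X$ be its lift with $|z|=r$. Apply Lemma
\ref{l:local} to $A_e$ and $z$. In its second case, (D2) and Lemma
\ref{l:count} give (2). In its first case, $w'=\bar x\in W_e$ satisfies
$|w'|\le r$ and $d(w',\bar z)>r+2\delta$. If $d(w',y)\le|y|$, then
$(w'\cdot y)_1\ge\frac12|w'|$. Since $(\bar z\cdot y)_1=r$, we get
$(w'\cdot\bar z)_1\ge\frac12|w'|-\delta$, that is,
$d(w',\bar z)\le r+2\delta$. This contradiction gives (1).
\end{proof}

A \emph{line} is a sequence $(w_j)_{j\in\mathbb Z}$ in $\bG$ with
\[ |j-k|\le d(w_j,w_k)\le r|j-k|\qquad\text{for all }j,k.\]
Fix $q$, depending only on $\delta$ and $r$, such that lines and horoballs are
$q$--quasiconvex.

\begin{proposition}\label{p:shape}
There are $R\ge r$ and $R_1\ge1$, depending only on $\delta$ and $r$, such
that the following hold for every edge $e$.
\begin{enumerate}
\item If $e$ is peripheral, then $W_e\subseteq\cN_R(Z_e)$.
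\item If $e$ is not peripheral, then $\bG_e$ is two-ended and non-parabolic,
and there is a line $\ell$ with $\ell\subseteq W_e\subseteq\cN_R(\ell)$.
\item If $Z$ is a coset of $\bar P$ with $P\in\cP\smallsetminus\cH$, then
$W_e\cap Z$ has diameter at most $R_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $e$ is not peripheral. Applying Lemma \ref{l:escape} repeatedly with a
fixed $y$ gives points $w_0,w_1,\dots$ of $W_e$ satisfying the inequalities of
a line. Translate $w_m$ into a fixed finite set by an element of $\bG_e$,
shift the indices by $m$, and take a subsequential limit as $m\to\infty$. This
gives a line $\ell\subseteq W_e$. Its two endpoints are limit points of the
elementary group $\bG_e$. So $\bG_e$ is two-ended and non-parabolic, and $W_e$
lies in some neighborhood of $\ell$. Put $Y=\ell$.

If $e$ is peripheral, let $Y$ be the horoball over $Z_e$. It is
$\bG_e$--invariant, so again $W_e$ lies in some neighborhood of $Y$.

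In either case let $w\in W_e$ maximize the distance $m$ to $Y$, and let
$y\in Y$ be closest to $w$. Fix an integer $n>\kappa_q$, put
$R=(n+1)r+\kappa_q$, and suppose $m>R$. Points within $nr$ of $w$ are more
than $r$ from $Y$, so the first case of Lemma \ref{l:escape} applies $n$ times
in succession. We obtain $w'\in W_e$ with $d(w,w')\le nr$ and
$d(w',y)\ge m+n$. Let $y'\in Y$ be closest to $w'$. As $nr<m-\kappa_q$, (H2)
gives $d(y,y')\le\kappa_q$. So $d(w',Y)\ge m+n-\kappa_q>m$, contradicting
maximality. This proves (1) and (2).

For (3), a geodesic between points of $W_e$ stays uniformly close to $Y$. But
$Y$ contains no point of positive depth in the horoball over $Z$. So (H1)
bounds the distance between two points of $W_e\cap Z$.
\end{proof}

\section{Lifting splittings}\label{s:lift}

We keep the notation of Section \ref{s:shape} and now specify $\rho$. As $G$
is finitely presented relative to $\cP$ \cite{Osi06}, it has a presentation on
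$S$ consisting of a finite set $\mathcal R$ of relators together with the
relations of the groups $P\in\cP$ in the generators $S\cap P$. Choose
$L\ge\max\{R,R_1\}$ which is at least the length of each member of
$\mathcal R$ and the word length of each element of $B_R$.

Let $\Gamma_P\subseteq\Gamma$ be the Cayley graph of $P$. There are finitely
many $\{0,\pm1\}$--valued $1$--cochains on $\Gamma_P$ supported on edges with
both ends in $B_{R_1}$. Choose $L_1$ so that, for every $P$, each such cochain
which is not a coboundary is nonzero on a loop of $\Gamma_P$ with vertices in
$B_{L_1}$. Finally put
\[ \rho=\max\{L_1,\ 2R_1,\ L+2R+\kappa,\ L+R+r(L+2R)\}.\]

\subsection{Sheets}

We divide each $\Fr A_e$ into \emph{sheets}. If $e$ is peripheral, the sheets
are the sets $\Fr A_e\cap\cN_R(gH)$, where $gH$ is a coset mapping to $Z_e$.
We say that this sheet is \emph{attached} to $gH$. If $e$ is not peripheral,
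the sheets are the \emph{$R$--components} of $\Fr A_e$: two points are in the
same one if they are joined by a chain in $\Fr A_e$ with steps of length at
most $R$. In both cases $G$ permutes the pairs $(e,\sigma)$ with $\sigma$ a
sheet of $e$.

\begin{lemma}\label{l:sheets}
The sheets of $e$ partition $\Fr A_e$, distinct sheets are more than $L$
apart, and $N$ permutes them transitively. If $e$ is peripheral, distinct
cosets mapping to $Z_e$ are more than $L+2R$ apart. If $e$ is not peripheral,
$N$ permutes the sheets freely.
\end{lemma}

\begin{proof}
Let $e$ be peripheral. The cosets mapping to $Z_e$ form one $N$--orbit, and by
Proposition \ref{p:shape}(1) their $R$--neighborhoods cover $\Fr A_e$. Suppose
$u\in gH$ and $u'\in g'H$ are points of two of these cosets with
$d(u,u')\le L+2R$. By (H1), $\bar u$ and $\bar u'$ are joined by a path of
length at most $\rho$ in the horoball over $Z_e$. It lifts to a path from $u$
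in the horoball over $gH$, and by (D2) the lift ends at $u'$. So $gH=g'H$, and
the assertions follow.

Now let $e$ be non-peripheral, with line $\ell=(w_j)$. A \emph{lift} of $\ell$
is a sequence $\tilde\ell=(\tilde w_j)$ in $G$ mapping to $\ell$ with
$d(\tilde w_j,\tilde w_{j+1})\le r$. The sets
$\sigma=\Fr A_e\cap\cN_R(\tilde\ell)$ cover $\Fr A_e$. Each maps onto $W_e$
and lies in a single $R$--component.

Let $u\in\sigma$, with $d(u,\tilde w_j)\le R$, and let $u'\in\Fr A_e$ satisfy
$d(u,u')\le L$. Choose $k$ with $d(\bar u',w_k)\le R$. Then $|j-k|\le L+2R$,
so $d(u',\tilde w_k)\le L+R+r(L+2R)\le\rho$. By (D2),
$d(u',\tilde w_k)\le R$, so $u'\in\sigma$. Thus the sets $\sigma$ are the
sheets, and distinct sheets are more than $L$ apart.

Suppose $u,u'\in\sigma$ have the same image, and lie within $R$ of
$\tilde w_j$ and $\tilde w_k$ respectively. Then $|j-k|\le2R$, so
$d(u,u')\le2R+2Rr\le\rho$ and $u=u'$. Each sheet therefore maps bijectively to
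$W_e$. As $\Fr A_e=\pi^{-1}(W_e)$, the action of $N$ on sheets is simply
transitive.
\end{proof}

Let $c_e$ be the coboundary in $\hat\Gamma$ of the indicator function of
$A_e$. If $A_e$ cuts an edge, then the endpoints of that edge which belong to
$G$ lie in one sheet. For a sheet $\sigma$, let $c_\sigma$ be the cochain
equal to $c_e$ on edges with an endpoint in $\sigma$, and zero elsewhere.

\begin{lemma}\label{l:cocycle}
Each $c_\sigma$ is a coboundary.
\end{lemma}

\begin{proof}
The cycles of $\hat\Gamma$ are generated by the triangles $(g,gs,[gH])$ with
$s\in S\cap H$, the loops labeled by members of $\mathcal R$, and the loops in
the graphs $g\Gamma_P$ with $P\notin\cH$. A loop of one of the first two kinds
meets at most one sheet of $e$. So on it $c_\sigma$ agrees with $c_e$ or with
$0$, and sums to zero.

Let $P\notin\cH$. By Proposition \ref{p:shape}(3) and (D2), two points of
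$\Fr A_e\cap gP$ are at distance at most $R_1$ or more than $\rho$. As
$\rho\ge2R_1$, this set falls into pieces of diameter at most $R_1$ which are
more than $\rho$ apart. Each piece lies in one sheet. For a piece $\Pi$
containing a point $u$, let $c_\Pi$ be the part of $c_e$ on edges of
$g\Gamma_P$ with ends in $\Pi$. A loop in $g\Gamma_P$ with vertices in
$uB_{L_1}$ meets no other piece, so on it $c_\Pi$ agrees with $c_e$ and sums
to zero. By the choice of $L_1$, the cochain $c_\Pi$ is a coboundary on
$g\Gamma_P$. The restriction of $c_\sigma$ to $g\Gamma_P$ is a sum of some of
the $c_\Pi$, so it vanishes on loops.
\end{proof}

\subsection{The lifted tree}

Subdivide $\hat\Gamma$ so that $f$ extends to an equivariant simplicial map
taking each original edge homeomorphically to a geodesic, or to a point. Call
the edges of the subdivision \emph{small}. A small edge mapping onto $e$ lies
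in an edge cut by $A_e$, and so determines a sheet $\sigma$ of $e$. Label it
$(e,\sigma)$. Form a graph $\tilde T$ by collapsing the unlabeled small edges
and identifying small edges with the same label, compatibly with $f$.

The graph $\tilde T$ is connected, and its edges are the pairs $(e,\sigma)$.
The group $G$ acts on it without inversions, each $H\in\cH$ fixes the image of
$[H]$, and $f$ induces an equivariant map $\tilde T\to T$ taking $(e,\sigma)$
to $e$.

\begin{lemma}\label{l:tree}
The graph $\tilde T$ is a tree.
\end{lemma}

\begin{proof}
Fix $(e,\sigma)$. By Lemma \ref{l:cocycle} there is an integer-valued function
$\phi$ on the vertices of the subdivision which increases by $1$ across each
small edge labeled $(e,\sigma)$, in the direction of $e$, and is constant
across all other small edges. We show that $\phi$ descends to $\tilde T$. It
then follows that no embedded cycle passes through $(e,\sigma)$, which proves
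the lemma.

Call a path \emph{short} if it consists of a path of length at most $L$ in
$\Gamma$, extended at each end by a possibly empty part of an edge of
$\hat\Gamma$. By Lemma \ref{l:sheets}, at most one sheet of $e$ appears among
the labels on a short path. So if a short path joins $v$ to $v'$, then
\begin{itemize}
\item[$(*)$] $\phi(v')-\phi(v)$ is the algebraic intersection number of
$[f(v),f(v')]$ with $e$ if the label $(e,\sigma)$ appears on the path, and is
$0$ otherwise.
\end{itemize}
Let $v,v'$ be endpoints of two small edges with the same label
$(e',\sigma')$, with $f(v)=f(v')=x$. We must show that $\phi(v)=\phi(v')$.

Suppose $e'$ is not peripheral. Then $\sigma'$ is an $R$--component, and each
of its points is an endpoint of an edge containing a small edge labeled
$(e',\sigma')$. Following a chain in $\sigma'$, we reduce to the case where
$v$ and $v'$ are joined by a short path. Then $(*)$ gives $\phi(v)=\phi(v')$.

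Suppose $e'$ is peripheral and $\sigma'$ is attached to $gH$. Put $o=[gH]$.
There is a short path from $v$ to $o$. If $e\not\subseteq[x,f(o)]$, then
$\phi(v)=\phi(o)$ by $(*)$. If $e\subseteq[x,f(o)]$, then
$\bG_{e'}\le\bG_e$, because $\bG_{e'}$ fixes both $x$ and $f(o)$. So $e$ is
peripheral with $Z_e=Z_{e'}$. The sheet of $e$ appearing on the path has a
point within $L$ of $gH$, so by Lemma \ref{l:sheets} it is the sheet attached
to $gH$. In either case $(*)$ determines $\phi(v)-\phi(o)$ from $x$, $gH$ and
$(e,\sigma)$. The same holds for $v'$, so $\phi(v)=\phi(v')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:fill}, all sufficiently long fillings are $\rho$--long.
Given $T$, we have constructed a $G$--tree $\tilde T$ in which the members of
$\cH$ are elliptic. As $N$ is transitive on the sheets of each edge, the map
$\tilde T/N\to T$ is bijective on edges. It is therefore an immersion of a
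connected graph onto a tree, and so an isomorphism. An invariant subtree of
$\tilde T$ maps onto $T$, so it contains an edge from each $N$--orbit and is
all of $\tilde T$. Thus $\tilde T$ is a splitting and a lift of $T$.

If $e$ is peripheral and $\sigma$ is attached to $gH$, then the stabilizer of
$(e,\sigma)$ preserves $gH$ and lies in $gHg^{-1}$. Otherwise $N$ acts simply
transitively on the sheets of $e$, so the stabilizer of $(e,\sigma)$ maps
isomorphically onto $\bG_e$. That group is two-ended and non-parabolic by
Proposition \ref{p:shape}(2).
\end{proof}

\section{Consequences}\label{s:cons}

\subsection{The Bowditch boundary}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
A finite peripheral subgroup would give isolated points, so the members of
$\cP$ are infinite. By Theorem \ref{t:cut}, $G$ does not split over a finite
or parabolic subgroup relative to $\cP$. By Theorem \ref{t:persist}(2), the
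same holds for $\bG$ relative to $\bar\cP$ when the filling is long. Finite
groups are always elliptic, so it holds relative to $\bar\cP^\infty$ as well.
Now apply Theorem \ref{t:cut} to $(\bG,\bar\cP^\infty)$.
\end{proof}

\subsection{Rigid subgroups}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
We may delete the finite members of $\cP$. By \cite[Section 10]{Bow12}, $G$ is
the fundamental group of a finite graph of groups with finite edge groups,
with the following properties. After conjugation, each member of $\cP$ lies in
a vertex group $G_v$; let $\cP_v$ consist of those lying in $G_v$. Each $G_v$
is either a member of $\cP$, or is hyperbolic relative to $\cP_v$ and does not
split over a finite group relative to $\cP_v$.

A long filling of $G$ induces long fillings $\bG_v$ of the vertex groups, in
which the edge groups embed. So $\bG$ is the fundamental group of the
corresponding graph of groups with vertex groups $\bG_v$. A conjugate of a
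member of $\bar\cP$ is either conjugate in $\bG_v$ to a member of $\bar\cP_v$,
or meets $\bG_v$ in a subgroup of an edge stabilizer. Hence elementary
subgroups of $\bG$ meet $\bG_v$ in elementary subgroups of
$(\bG_v,\bar\cP_v)$. Take the filling long enough that Theorem \ref{t:main},
with $\cH=\cP_v$, applies to each non-peripheral $G_v$.

Let $J\le G$ be elliptic in all elementary splittings relative to $\cP$. Up to
conjugacy, $J\le G_v$ for some $v$. Let $T$ be an elementary splitting of
$\bG$ relative to $\bar\cP$. If $\bG_v$ is elliptic in $T$, we are done.
Otherwise its minimal subtree lifts to an elementary splitting $\tilde T_v$ of
$G_v$ relative to $\cP_v$. The finite edge groups at $v$ are elliptic in
$\tilde T_v$, so we can use $\tilde T_v$ to refine the decomposition of $G$.
Hence $J$ is elliptic in $\tilde T_v$, and $\bar J$ is elliptic in $T$.
\end{proof}

\subsection{Effectiveness}

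For finitely presented groups, the argument is effective once the constants of
Theorem \ref{t:fill} are known.

\begin{proposition}\label{p:effective}
There is an algorithm with the following input and output. The input is a
finite presentation on $S$ of a group $G$ satisfying Assumption
\ref{a:standing}, the sets $S\cap P$, the subcollection $\cH$, a solution to
the word problem in $G$, and integers $\delta$ and $C$ as in Theorem
\ref{t:fill}. The output is a number $\rho$ such that the conclusion of
Theorem \ref{t:main} holds for every $\rho$--long filling.
\end{proposition}

\begin{proof}
Balls in $X$ can be computed from the word problem. A pair $a,b$ can be found
by searching for elements satisfying the usual ping-pong inequality on Gromov
products.

Encode a subset of $V$ by a function $G\times(\cH\sqcup\{*\})\to\{0,1\}$ which
is constant on each $gH\times\{H\}$. A failure of this constancy or of
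(W1)--(W3) is witnessed by finitely many values of the function. So is the
condition $1\notin\Fr A$, and so is each alternative of Lemma \ref{l:local}.
All these witnesses can be enumerated. By compactness, the lemma holds for a
given $r$ if and only if, for each of the finitely many $z$ with $|z|=r$,
finitely many witnesses already account for all functions. Some $r$ works, so
a parallel search finds one.

The constants $\kappa$, $q$, $R$ and $R_1$ are computable from $\delta$ and
$r$. Take $\mathcal R$ to be the given set of relators, and compute $L$. The
loops in the graphs $g\Gamma_P$ are then not needed in Lemma \ref{l:cocycle},
so $L_1$ can be omitted from the formula for $\rho$.
\end{proof}

\end{document}
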